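\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\>{\rangle}
\def\<{\langle}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{g_{\min}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{The minimum gap and the running time of the quantum adiabatic algorithm on spike Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamming weight with a spike is a standard test of tunneling in adiabatic optimization. Once the spike is large enough to close the gap, its analysis has been limited to width 1 or has relied on continuum and semiclassical approximations. Our main result is a rigorous asymptotic formula, including the constant, for the minimum gap along the whole adiabatic path. It holds for every nonnegative barrier of width $o(\sqrt n)$, of any height and shape, on a smooth increasing convex background. For wider rectangular barriers we find the leading term of the tunneling exponent. Together these results cover all heights $n^\alpha$ and widths $n^\beta$ with $\alpha>0$ and $0\le\beta<1$, and they reveal a phase $\alpha<2\beta-1$ in which the exponent does not depend on the width. Finally, we prove a Landau--Zener law for thin barriers at all annealing times above $n^{1/2+\delta}$. In this range, and where the gap closes polynomially, the linear schedule has its success threshold at time $n^{2\alpha+2\beta-1/2}$. A tuned schedule takes time $O(n^{1/2+\delta})$ whenever $\alpha+2\beta\le1$.
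\end{abstract}

\section{Introduction}
Quantum annealing and simulated annealing can be compared analytically on only a few cost functions. A much studied one is the Hamming weight with a spike, introduced by Farhi, Goldstone and Gutmann~\cite{FGG}. In the parametrization of Kong and Crosson~\cite{KC}, an $n$-bit string of weight $k$ has cost
\begin{equation}\label{eq:std}
 h(k)=\begin{cases}k+\frac34n^\alpha&|k-n/4|<n^\beta/2,\\ k&\text{otherwise,}\end{cases}
\end{equation}
where $4$ divides $n$, $\alpha>0$ and $0\le\beta<1$. We call this the standard spike.

For $\alpha=1$ and $\beta=0$, a gap of about $1.35\,n^{-1/2}$ was reported in~\cite{FGG}. Reichardt~\cite{Re} proved that the gap is constant for $\alpha+\beta<1/2$. Kong and Crosson proved the lower bound $\Omega(n^{1/2-\alpha})$ for width 1 and $\alpha>1/2$, at one value $s^*$ of the adiabatic parameter. They estimated the gap of wider spikes by instanton and WKB methods; see also~\cite{Ji}.

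The closest work to ours is by Brady and van Dam~\cite{BD16}. For $\beta<1/2$ they replaced the Hamiltonian at $s^*$ by a continuum oscillator with a rectangular barrier. In that model the gap is of order $n^{1/2-\alpha-\beta}$ when $\alpha+\beta>1/2$ and $\alpha+2\beta<1$, and of order $n^{-\alpha/2}\exp(-Cn^{(\alpha+2\beta-1)/2})$ when $\alpha+2\beta>1$. This agrees with an unpublished prediction of Goldstone. Other barrier shapes were examined numerically. More recently, Braida, Bermot and Apers~\cite{BBA} extended Reichardt's argument to backgrounds with log-concave ground states. For a spike that lies in the way of the ground state, as in~\eqref{eq:std}, their condition is again that its area be $O(\sqrt n)$.

The main result of this paper, Theorem~\ref{thm:thin}, gives the minimum gap $\gm$ of the discrete Hamiltonian over the entire path, up to a factor $1+o(1)$. It applies to all barriers of width $o(\sqrt n)$ and area $\gg\sqrt n$. The shape enters only through one explicit polynomial in the barrier heights, and the background need not be linear. We prove two further results:
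\begin{itemize}
\item For \textbf{wide spikes}, of width at least of order $\sqrt n$, Theorem~\ref{thm:wide} gives $\ln(1/\gm)$ to leading order. Past a critical width the ground state climbs onto the barrier and later tunnels off it. The exponent then drops by a factor of two and stops depending on the width.
\item For the \textbf{running time}, Theorem~\ref{thm:time} gives the success probability of the linear schedule up to $o(1)$, so it yields lower bounds as well as upper bounds. A Landau--Zener expression was used for this problem in~\cite{BD18} as an ansatz with a fitted amplitude. Here it is proved, with explicit parameters.
\end{itemize}
Table~\ref{tab} lists the resulting gaps for the standard spike. The orders of magnitude found in~\cite{Re,BD16} belong to its first two rows. The second row also covers $\alpha>1$, where for $\beta>0$ the exponent is $(\alpha-1+o(1))n^\beta\ln n$ and the continuum expression fails.

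\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
Region & Minimum gap\\\hline
$\alpha+\beta\le\frac12$ & $\gm=\Theta(1)$\\
$\alpha+\beta>\frac12$, \ $\beta<\frac12$ & $\gm\sim c_0\,n^{-1/2}\big/\big(\tanh(\kappa/2)\sinh(w\kappa)\big)$\\
$\beta\ge\frac12$, \ $\alpha>2\beta-1$ & $\ln(1/\gm)\sim w\kappa$\\
$\alpha=2\beta-1$ & $\ln(1/\gm)\sim\big(\frac1{\sqrt2}+\frac16\ln(1+\sqrt2)\big)n^\alpha$\\
$\alpha<2\beta-1$ & $\ln(1/\gm)\sim\frac38n^\alpha$
\end{tabular}
\caption{The standard spike. Here $w\sim n^\beta$ is the number of weights in the barrier, $\kappa=\arccosh(1+n^{\alpha-1})$, and $c_0=4(\sqrt3-1)\sqrt{2/(3\pi)}\approx1.349$.}
\label{tab}
\end{table}

Section~\ref{sec:pre} sets up the model. Section~\ref{sec:thin} proves the main theorem, Section~\ref{sec:wide} treats wide spikes, and Section~\ref{sec:time} treats the dynamics. The supporting calculations are in the appendices.

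\section{Preliminaries}\label{sec:pre}
\subsection{Definitions}
Fix $F\in C^2[0,1]$ with $F'>0$ and $F''\ge0$, and fix $\rho\in(0,1/2)$. Let $B$ be a set of $w=o(n)$ consecutive integers containing $k_0=\lfloor\rho n\rfloor$. A \emph{barrier} is a sequence $b_k\ge0$ that vanishes outside $B$, and its area is $A=\sum_kb_k$. It may depend on $n$ in any way. The cost function is
\[
 h(k)=nF(k/n)+b_k .
\]
The standard spike has $F(x)=x$ and $\rho=1/4$. The algorithm follows the path
\[
 \mathcal H(s)=(1-s)\mathcal H_0+s\mathcal H_p,\qquad
 \mathcal H_0=\sum_{j=1}^n\tfrac12\big(1-\sigma_x^{(j)}\big),\qquad
 \mathcal H_p=\sum_{z\in\{0,1\}^n}h(|z|)\,|z\>\<z| ,
\]
starting in the ground state of $\mathcal H_0$. The state never leaves the symmetric subspace, and as in~\cite{FGG,KC} we restrict all operators to it. Let $g(s)$ be the difference of the two lowest eigenvalues, and let $\gm=\min_{0\le s\le1}g(s)$.

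Limits refer to $n\to\infty$, and $c,C$ denote positive constants independent of $n$. A limit holds if every subsequence has a further subsequence along which it holds, so we pass to subsequences freely.

\subsection{Reduction to a tridiagonal matrix}
Let $|k\>$ be the uniform superposition of strings of weight $k$. Let $X$ and $Z=n/2-\hat k$ be the total spin components, where $\hat k|k\>=k|k\>$. Without the barrier, the classical energy per spin is
\[
 u_s(x)=sF(x)+(1-s)\big(\tfrac12-\sqrt{x(1-x)}\big),\qquad u_s''\ge2(1-s).
\]
Its minimizer $p=p(s)$ decreases continuously from $1/2$ to $0$, and is $C^1$ with $p'<0$ for $s<1$. Put $m=np$, and define $s^*$ by $p(s^*)=\rho$.

We use two expressions for the Hamiltonian. For the first, define $\omega_0\ge c$ and $\theta$ by $\omega_0\sin\theta=1-s$ and $\omega_0\cos\theta=sF'(p)$. The equation $u_s'(p)=0$ says that $p=\sin^2(\theta/2)$. Expanding $F$ about $p$ gives
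\begin{equation}\label{eq:tangent}
 H(s)\equiv\mathcal H(s)-nu_s(p)+\tfrac12\omega_0=\omega_0\big(N+\tfrac12\big)+s(R+b),\qquad
 N=\tfrac n2-\sin\theta\,X-\cos\theta\,Z .
\end{equation}
Here $R$ and $b$ are diagonal, and the Taylor remainder satisfies $0\le R_k\le C(k-m)^2/n$. We write $E_0<E_1\le\dots$ for the eigenvalues of $H(s)$. We write $\psi$ and $\phi$ for real unit eigenvectors belonging to $E_0$ and $E_1$, with $\psi_k>0$ when $s<1$.

The operator $N$ has spectrum $0,1,\dots,n$, so $E_1\ge\frac32\omega_0$. Its ground state has a binomial weight distribution with mean $m$. If $p\le\rho/4$, truncating that state to $k\le\rho n/2$ changes it by $O(e^{-cn})$ and avoids the barrier. Hence $E_0\le\frac12\omega_0+Cp+o(1)$. We can therefore fix $s_1\in(s^*,1)$ such that, for large $n$,
\begin{equation}\label{eq:end}
 g(s)\ge c\qquad(s_1\le s\le1).
\end{equation}

The second expression is the quadratic form
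\begin{equation}\label{eq:form}
 \<f|H|f\>=\sum_{k=1}^na_k(f_k-f_{k-1})^2+\sum_{k=0}^n(U_k+sb_k)f_k^2,\qquad a_k=\tfrac{1-s}2\sqrt{k(n+1-k)},
\end{equation}
where $U_k=n[u_s(k/n)-u_s(p)]+\frac12\omega_0-\epsilon_k$ and $\epsilon_k=a_k+a_{k+1}-(1-s)\sqrt{k(n-k)}$. Define a hopping strength, a frequency and a length by
\[
 a=\tfrac12(1-s)n\sqrt{p(1-p)},\qquad \omega=\sqrt{2a\,u_s''(p)/n},\qquad \sigma=\sqrt{a/\omega}.
\]
For $s\le s_1$ these have orders $n$, $1$ and $\sqrt n$. In this range $0\le\epsilon_k\le\sqrt n$ for all $k$, and $\epsilon_k=\frac12\omega_0+O((|k-m|+1)/n)$ when $k/n$ stays away from $0$ and $1$. Thus, uniformly in $s\le s_1$,
\begin{align}
 U_k&\ge c(k-m)^2/n-C&&\text{for all }k,\label{eq:confine}\\
 U_k&=(1+o(1))\frac{\omega(k-m)^2}{4\sigma^2}+o(1),\quad \frac{a_k}a=1+O\Big(\frac{|k-m|+1}n\Big)&&\text{for }k-m=o(n).\label{eq:local}
\end{align}
A tent-shaped unit vector on $L$ consecutive sites contributes $O(n/L^2)$ to the first sum in~\eqref{eq:form}. If $w=o(\sqrt n)$, a tent of width $\sqrt n$ fits within $O(\sqrt n)$ of $m$ without meeting $B$. Together with the bound above for $s\ge s_1$, this shows that $E_0=O(1)$ for all $s$ in that case.

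A star marks a value at $s^*$. The dimensionless barrier heights are
\[
 v_k=s^*b_k/a_*,\qquad\text{and we set}\quad\kappa(v)=\arccosh(1+v/2).
\]
The standard spike has $s^*=(\sqrt3-1)/2$, $\omega_*=\sqrt3-1$, $\sigma_*=\sqrt{3n}/4$, and $v_k=2n^{\alpha-1}$ on $B$.

\section{Thin spike of any height and shape}\label{sec:thin}
The gap depends on the barrier through the quantity
\begin{equation}\label{eq:D}
 D=\sum_{j\ge1}\ \sum_{k_1<\dots<k_j}v_{k_1}\cdots v_{k_j}\,(k_2-k_1)\cdots(k_j-k_{j-1}).
\end{equation}

\begin{theo}\label{thm:thin}
Let $w=o(\sqrt n)$. If $A=O(\sqrt n)$, then $\gm=\Theta(1)$. If $A/\sqrt n\to\infty$, then
\[
 \gm=(1+o(1))\,\Gamma,\qquad \Gamma\equiv\sqrt{\frac8\pi}\,\frac{\omega_*}{\sigma_*D},
\]
and every minimizer of $g(s)$ is $s^*+o(n^{-1/2})$.
\end{theo}

In particular, a thin barrier has an inverse polynomial gap exactly when $D$ is polynomially bounded. Since $\sum v_k\le D\le(\sum v_k)\exp(w\sum v_k)$, only the area matters to leading order when $wA=o(n)$.

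To evaluate $D$, solve $y_{k+1}-2y_k+y_{k-1}=v_ky_k$ with $y=1$ to the left of $B$. Iterating $y_k=1+\sum_{i<k}(k-i)v_iy_i$ shows that $D=\sum v_ky_k$, which is the slope of $y$ to the right of $B$. If $v_k=v$ on $B$ and $\kappa=\kappa(v)$, the value of $y$ on the $j$th site of $B$ is $\cosh((j-\frac12)\kappa)/\cosh(\kappa/2)$. Therefore
\[
 D=2\tanh(\kappa/2)\sinh(w\kappa).
\]
This gives the first two rows of Table~\ref{tab}. For width 1 and $\alpha>1/2$ we obtain $\gm\sim c_0n^{1/2-\alpha}$, which at $\alpha=1$ agrees with the value in~\cite{FGG}.

We first explain what replaces the earlier variational argument. We then locate the values of $s$ at which the gap can close, and prove matching lower and upper bounds there.

\subsection{Previous method and its replacement}
The arguments of~\cite{Re,KC} bound $E_1$ from below by its value without the spike, and bound $E_0$ from above with a trial state. A high spike of width greater than 1 can lift both levels by much more than their separation, and then this comparison gives nothing. We bound the separation directly. The tool is the ground state transformation combined with a resistance estimate, both of which are standard~\cite{KS,Mi}.

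For $l<r$, let $(H-E_0)_{(l,r)}$ be the principal submatrix on the sites $l<k<r$, and put
\[
 \tau(l,r)=\frac{a_{l+1}\cdots a_r}{\det(H-E_0)_{(l,r)}} .
\]
An empty determinant equals $1$.

\begin{lemma}\label{lem:two}
Let $s<1$ and $0\le l<r\le n$. Put $\mu_-=\sum_{k\le l}\psi_k^2$ and $\mu_+=\sum_{k\ge r}\psi_k^2$. Then
\[
 \tau(l,r)\,\frac{(\psi_l\phi_r-\psi_r\phi_l)^2}{\psi_l\psi_r}\ \le\ g(s)\ \le\ \tau(l,r)\,\frac{\psi_l\psi_r}{\mu_-\mu_+}.
\]
\end{lemma}
\begin{proof}
Let $Q$ satisfy $((H-E_0)Q)_k=0$ for $l<k<r$, with $Q_l=0$ and $Q_{l+1}=1/a_{l+1}$. The recurrence for tridiagonal determinants gives $Q_r=1/\tau$. The Wronskian $a_k(Q_k\psi_{k-1}-Q_{k-1}\psi_k)$ equals $\psi_l$ for $l<k\le r$. Dividing it by $c_k=a_k\psi_{k-1}\psi_k$ and summing, we get
\[
 \sum_{l<k\le r}\frac1{c_k}=\frac1{\tau\psi_l\psi_r}.
\]
For any real $f$ we have $\<f\psi|H-E_0|f\psi\>=\sum_kc_k(f_k-f_{k-1})^2$. For $f=\phi/\psi$ this equals $g$, and by Cauchy--Schwarz it is at least $\tau\psi_l\psi_r(f_r-f_l)^2$. That is the lower bound.

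Now let $f$ be $0$ for $k\le l$ and $1$ for $k\ge r$, with increments proportional to $1/c_k$ in between. The form equals $\tau\psi_l\psi_r$. The component of $f\psi$ orthogonal to $\psi$ has squared norm $\sum_{i<j}\psi_i^2\psi_j^2(f_i-f_j)^2\ge\mu_-\mu_+$. The upper bound follows.
\end{proof}

The lemma lets us evaluate the eigenvectors well away from the barrier, where a qualitative limit suffices. All the small factors are in $\tau$, which is estimated in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:tau}
Let $w=o(\sqrt n)$, $A/\sqrt n\to\infty$ and $s=s^*+o(n^{-1/2})$. For small fixed $\eps>0$ and $\ell=\lfloor\eps\sigma_*\rfloor$,
\[
 \tau(k_0-\ell,k_0+\ell)=\big(1+O(\eps^2)+o(1)\big)\frac{a_*}{\ell^2D}.
\]
\end{lemma}

\subsection{Where the gap can close}
Put $x_k=(k-m)/\sigma$. Identify a vector $(f_k)$ with the piecewise linear function that takes the value $\sqrt\sigma f_k$ at $x_k$. The following version of the harmonic approximation (compare~\cite{Si}) is proved in Appendix~\ref{app:limit}.

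\begin{lemma}\label{lem:limit}
Let $s=s_n\in[0,s_1]$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\dist(m,B)/\sigma\to\infty$. In this case put $\lambda=y=0$.
\item[(b)] $w=o(\sqrt n)$, $x_{k_0}\to y\in\mathbb R$, and $sA/(\omega\sigma)\to\lambda\in[0,\infty]$.
\end{enumerate}
Then for each fixed $j$, $E_j/\omega$ tends to the $j$th eigenvalue of the form
\[
 q(f)=\int\Big(f'^2+\frac{x^2}4f^2\Big)dx+\lambda f(y)^2 ,
\]
where for $\lambda=\infty$ the last term stands for the constraint $f(y)=0$. Along a subsequence the eigenvectors converge, locally uniformly and in $L^2$, to orthonormal eigenfunctions of $q$. Their second moments in $x$ stay bounded.
\end{lemma}

For finite $\lambda$ the eigenvalues of $q$ are simple, because an eigenfunction is determined by its decaying left tail. For $\lambda=\infty$ the form splits into Dirichlet problems on $(-\infty,y)$ and $(y,\infty)$. If $y\ne0$, strict domain monotonicity shows that the ground state is simple and lives on the half-line containing $0$. If $y=0$, the lowest eigenvalues are $\frac32,\frac32,\frac72$, and the ground space has the orthonormal basis
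\[
 \chi_\pm(x)=(2/\pi)^{1/4}\max(\pm x,0)\,e^{-x^2/4}.
\]
Combining this with~\eqref{eq:end}, we find that for $w=o(\sqrt n)$,
\begin{equation}\label{eq:close}
 g(s_n)\to0\quad\Longleftrightarrow\quad A/\sqrt n\to\infty\ \text{ and }\ s_n=s^*+o(n^{-1/2}).
\end{equation}
Since $g(1)=O(1)$, this proves everything in Theorem~\ref{thm:thin} except $\gm\sim\Gamma$.

\subsection{Lower bound on the minimum gap}\label{sec:lower}
Let $A/\sqrt n\to\infty$ and $s=s^*+o(n^{-1/2})$. By Lemma~\ref{lem:limit}, after a choice of sign,
\[
 \psi\to c_-\chi_-+c_+\chi_+,\qquad\phi\to-c_+\chi_-+c_-\chi_+,\qquad c_\pm\ge0,\quad c_-^2+c_+^2=1 .
\]
Take $l=k_0-\ell$ and $r=k_0+\ell$ as in Lemma~\ref{lem:tau}, and let $\zeta=\chi_+(\eps)/\sqrt{\sigma_*}$. Then
\begin{equation}\label{eq:values}
 \psi_l\psi_r=(c_-c_++o(1))\zeta^2,\qquad
 \psi_l\phi_r-\psi_r\phi_l=(1+o(1))\zeta^2,\qquad
 \tau\zeta^2=\big(1+O(\eps^2)+o(1)\big)\frac\Gamma2 ,
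\end{equation}
where the last relation uses $a_*=\omega_*\sigma_*^2$. Insert these in the lower bound of Lemma~\ref{lem:two}, and let $n\to\infty$ and then $\eps\to0$. The result is
\begin{equation}\label{eq:lower}
 \limsup\frac\Gamma{g(s)}\le2c_-c_+\le1 .
\end{equation}
By~\eqref{eq:close} this applies to any minimizer $s_c$ of $g$, so $\gm\ge(1-o(1))\Gamma$.

\subsection{Proof that the bound is attained}\label{sec:upper}
At $s=s^*-n^{-1/2}$ and $s=s^*+n^{-1/2}$, the limit $y$ is respectively negative and positive. The mass $\sum_{k\le k_0}\psi_k^2$ therefore tends respectively to $0$ and $1$. Choose $s$ between these two values so that the mass is exactly $1/2$.

For this choice the limiting ground state has equal mass on both half-lines, which forces $y=0$ and $c_-=c_+=1/\sqrt2$. So~\eqref{eq:values} holds, and $\mu_\pm=\frac12+O(\eps^3)+o(1)$. The upper bound of Lemma~\ref{lem:two} gives $g(s)\le(1+O(\eps^2)+o(1))\Gamma$. This completes the proof of Theorem~\ref{thm:thin}.\hfill$\square$

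\medskip
Since $\gm\sim\Gamma$, inequality~\eqref{eq:lower} shows that $c_-=c_+=1/\sqrt2$ also holds at $s_c$. We use this in Section~\ref{sec:time}.

\section{A wide rectangular spike}\label{sec:wide}
In this section $b_k=\bar b$ on $B$. Define
\[
 v=s^*\bar b/a_*,\qquad V=s^*\bar b/\omega_*,\qquad d=2\sigma_*\sqrt V .
\]
Thus $d$ is the distance from $m$ at which the harmonic potential in~\eqref{eq:local} reaches the height of the barrier.

\begin{theo}\label{thm:wide}
Suppose that $c\sqrt n\le w=o(n)$, that $\bar b/\ln^2n\to\infty$, and that $w/(2d)\to\xi\in[0,\infty]$ with $\xi\ne1$. Then $\ln(1/\gm)=(1+o(1))S$, where
\[
 S=\begin{cases}
 w\,\kappa(v)&\xi=0,\\
 2V\big[\xi+(1-\xi^2)\artanh\xi\big]&0<\xi<1,\\
 V&\xi>1 .
 \end{cases}
\]
\end{theo}

The standard spike has $V=\frac38n^\alpha$ and $w/(2d)\sim\frac{2\sqrt2}3n^{\beta-(1+\alpha)/2}$, which gives the last three rows of Table~\ref{tab}. Note that $S/V\to2$ as $\xi$ increases to $1$. Widening a barrier past $2d$ therefore makes the minimum gap much larger.

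\subsection{Reduction to a discrete action}
Write $W_k=U_k+sb_k-E_0$. The next lemma takes the place of the WKB approximation, and is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:action}
Suppose that $0<a_-\le a_k\le a_+$ for $l<k\le r$. Split the sites $l<k<r$ into consecutive blocks of lengths $L_j$, and let $t_j\ge0$.
\begin{enumerate}
\item If $W_k\le a_-t_j$ on block $j$ for every $j$, then $1/\tau(l,r)\le a_-^{-1}\prod_j(L_j+1)e^{L_j\kappa(t_j)}$.
\item If $W_k\ge a_+t_j$ on block $j$ for every $j$, then $1/\tau(l,r)\ge a_+^{-1}\prod_j\frac12e^{L_j\kappa(t_j)}$.
\end{enumerate}
\end{lemma}

The function $\kappa$ is increasing and concave, with $c\min(1,\sqrt t)\le\kappa(t)\le\sqrt t$ and $\kappa(t)\sim\sqrt t$ as $t\to0$. In particular $\kappa((1+o(1))t)=(1+o(1))\kappa(t)$ uniformly in $t$.

Suppose that $\psi$ and $\phi$ each have mass at least $0.9$ on an interval $J$. By Lagrange's identity, the sum of $(\psi_l\phi_r-\psi_r\phi_l)^2$ over $l<r$ in $J$ is the Gram determinant of their restrictions to $J$. This determinant is at least $0.9^2-0.1^2$, so some term is at least $n^{-2}$. Lemma~\ref{lem:two} then gives
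\begin{equation}\label{eq:gram}
 g(s)\ge n^{-2}\min_{l<r\text{ in }J}\tau(l,r).
\end{equation}
When bounding $g(s)$ from below we may assume that $\dist(m,B)=O(\sqrt n)$, since otherwise $g(s)\ge c$ by~\eqref{eq:end} and Lemma~\ref{lem:limit}(a). All values of $s$ used below satisfy $\dist(m,B)=o(n)$. Hence $s\to s^*$, and $a_k=(1+o(1))a_*$ on the relevant sites. The hypotheses also imply $\ln n=o(S)$.

\subsection{Tunneling through the barrier: $\xi=0$}
Here $w^2/n=o(\bar b)$, and so $w^2/n=o(w\kappa(v))$. Suppose that $m-k_0=O(w)$. Two separated tents of width $w$ beside the barrier show that $E_1=O(w^2/n)$. By~\eqref{eq:confine}, both $\psi$ and $\phi$ have mass at least $0.9$ on an interval $J\supset B$ of length $O(w)$.

On $J\setminus B$ we have $W_k=O(w^2/n)$, and on $B$ we have $W_k=(1+o(1))a_*v$. Inequality~\eqref{eq:gram} and Lemma~\ref{lem:action}, with at most three blocks, give
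\[
 \ln(1/g)\le(1+o(1))w\kappa(v)+O(w^2/n)+O(\ln n)=(1+o(1))S .
\]

For the opposite inequality, consider $m=k_0\pm Lw$ with $L$ a large constant. There $E_0=O(1)$, so by~\eqref{eq:confine} most of the mass of $\psi$ lies on the same side of $k_0$ as $m$. Some intermediate $s$ therefore has $\sum_{k\le k_0}\psi_k^2=1/2$. At this $s$ the mass on $B$ is at most $(E_0+C)/(s\bar b)=o(1)$. Let $l$ and $r$ be the two sites adjacent to $B$. Lemma~\ref{lem:two} gives $g\le5\tau(l,r)$, and Lemma~\ref{lem:action} with one block gives $\ln(1/g)\ge(1-o(1))S$.

\subsection{Competition with the top of the barrier: $\xi>0$}
Now $\sqrt n\ll d=o(n)$ and $v\to0$. In the coordinate $z=(k-m)/d$, the barrier converges along a subsequence to an open interval $I=(z_-,z_+)$ of length $2\xi$, possibly unbounded. By~\eqref{eq:local}, the potential $(U_k+sb_k)/(\omega_*V)$ converges to
\[
 \Phi(z)=z^2+\mathbf 1_I(z),
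\]
locally uniformly away from $z_\pm$. Near $z_\pm$ it lies between $z^2-o(1)$ and $z^2+1+o(1)$.

Let $\Phi_0=\min\Phi$, and let $\mathcal M\subset[-1,1]$ be the set of minimizers. Two separated tents near a minimizer, of width a small multiple of $d$, show that $E_0$ and $E_1$ are both $(\Phi_0+o(1))\omega_*V$. By Markov's inequality and~\eqref{eq:confine}, both $\psi$ and $\phi$ have mass $1-o(1)$ in every neighborhood of $\mathcal M$.

If $0\notin I$, then $\mathcal M=\{0\}$. If $0\in I$, the candidates are $z_-$, $0$ and $z_+$, with values $z_-^2$, $1$ and $z_+^2$. So $\mathcal M$ is a single point except in the following two cases.
\begin{enumerate}
\item $\xi<1$ and $\mathcal M=\{z_-,z_+\}=\{-\xi,\xi\}$. The integral of $\sqrt{\Phi-\Phi_0}$ between the minimizers is
\[
 \int_{-\xi}^{\xi}\sqrt{1-\xi^2+z^2}\,dz=\xi+(1-\xi^2)\artanh\xi .
\]
\item $\xi>1$, and $\mathcal M=\{0,z_+\}=\{0,1\}$ or $\mathcal M=\{z_-,0\}=\{-1,0\}$. The integral is $\int_0^1z\,dz=\frac12$.
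\end{enumerate}
In both cases the integral equals $S/(2V)$.

Away from $z_\pm$ we have $W_k/a_*=v(\Phi-\Phi_0+o(1))$, and $d\sqrt v=2V$. For a fixed partition in the variable $z$, the exponents in Lemma~\ref{lem:action} are therefore $2V$ times upper and lower Riemann sums of $\sqrt{\Phi-\Phi_0}$, up to $o(V)$. Blocks that touch $z_\pm$ contribute at most $O(V)$ times the mesh. Apply~\eqref{eq:gram} with $J$ a neighborhood of the convex hull of $\mathcal M$. Refining the partition and shrinking the neighborhood gives $\ln(1/g)\le(1+o(1))S$.

For the opposite inequality, cut the barrier at distance $\frac12\min(w,d)$ from its right edge. When $m$ is at distance $3d$ from the cut, $\psi$ has mass $1-o(1)$ on the same side as $m$, because $\mathcal M\subset[-1,1]$. Choose an intermediate $s$ at which each side has mass $1/2$.

The cut converges to $z_+-\min(\xi,\frac12)$, which lies in $I$. A point of $I$ can be a minimizer only if it equals $0$. If the cut were at $0$, we would have $\Phi(z_+)\le\frac14<\Phi(0)$. So the cut is not in $\mathcal M$. It follows that $\mathcal M$ consists of two points $z_1<z_2$, each carrying limiting mass $1/2$.

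Take $l$ and $r$ at $z_1+\eps$ and $z_2-\eps$. Then $g\le5\tau(l,r)$ by Lemma~\ref{lem:two}, and $W_k>0$ between these sites. The second part of Lemma~\ref{lem:action}, with the mesh and $\eps$ tending to zero, gives $\ln(1/g)\ge(1-o(1))S$. This proves Theorem~\ref{thm:wide}.\hfill$\square$

\section{Diabatic transitions at a thin spike}\label{sec:time}
Let $P(T)$ be the probability that the linear schedule of duration $T$ outputs the minimizer $0^n$. Define
\[
 \nu=2\sqrt{\frac8\pi}\,\frac{F'(\rho)\,\sigma_*}{1-s^*}=\Theta(\sqrt n).
\]

\begin{theo}\label{thm:time}
Let $w=o(\sqrt n)$, and fix $\delta,\eps>0$.
\begin{enumerate}
\item Uniformly in $T\ge n^{1/2+\delta}$,
\[
 P(T)=1-\exp\Big(-\frac{\pi\gm^2T}{2\nu}\Big)+o(1).
\]
\item For large $n$, there is a piecewise linear schedule of duration $O(n^{1/2+\delta}+1/\gm)$ with success probability at least $1-\eps$.
\end{enumerate}
\end{theo}

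The standard spike has $\nu=\sqrt{8n/\pi}/(\sqrt3-1)$. Suppose that $\alpha+\beta>1/2$, and that $\alpha+2\beta<1$ or $\beta=0$. Then $\gm\sim c_0n^{1/2-\alpha-\beta}$, and
\[
 P(T)=1-\exp\big(-c_1T\,n^{1/2-2\alpha-2\beta}\big)+o(1),\qquad c_1=\frac{\pi c_0^2\sqrt n}{2\nu}\approx1.31 .
\]
For the spike of~\cite{FGG} the threshold is $n^{3/2}$. By the second part of the theorem, time $O(n^{1/2+\delta})$ suffices whenever $\alpha+2\beta\le1$. This nearly matches the $\sqrt n$ adiabatic time scale of the problem without a spike~\cite{MAL,BD17}.

As in Hagedorn's proof of the Landau--Zener formula~\cite{Ha}, we match adiabatic evolution away from the crossing with a two-level problem near it. The additional difficulty is that $\|\mathcal H_p\|$ is at least of order $n$ and may be arbitrarily large. We deal with this by using a relative bound in place of the norm.

\subsection{An adiabatic estimate}
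Up to a scalar, $\mathcal H_p-\mathcal H_0$ equals $X+F'(p)\hat k+R+b$. Again up to a scalar, $X+F'(p)\hat k$ is a combination of $N$ and $N^\perp=\cos\theta\,X-\sin\theta\,Z$ with bounded coefficients. Now
\[
 N\pm n^{-1/2}N^\perp\ge\tfrac n2\big(1-\sqrt{1+1/n}\big)\ge-\tfrac14 ,
\]
so $\pm N^\perp\le\sqrt n\,(N+\frac14)$. By~\eqref{eq:tangent} and $E_0=O(1)$, there is for each $s>0$ an operator $G$, equal to $\mathcal H_p-\mathcal H_0$ up to a real scalar, such that
\begin{equation}\label{eq:rel}
 \pm G\le\Lambda\,(H-E_0+1),\qquad\Lambda(s)=C\big(\sqrt n+1/s\big).
\end{equation}
Appendix~\ref{app:adiabatic} derives the following from~\eqref{eq:rel}.

\begin{lemma}\label{lem:adiabatic}
Let $\gamma(s)=\min(1,g(s))$ and $\eta=\Lambda/(T\gamma^2)$. Let $M\ge1$ be an integer and $J\subset(0,1]$ a closed interval. The evolution $i\partial_s\Psi=TH\Psi$ across $J$ carries the initial ground state to the final one, up to a phase, with error at most
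\[
 C_M\Big(\sup_J\eta+\int_J\eta^M\,\frac\Lambda\gamma\,ds\Big).
\]
\end{lemma}

The start of the path needs a separate argument. Fix a large $L$ and consider $0\le s\le L/T$. Let $\tilde\psi$ be the initial state with its amplitudes on $B$ set to zero, a change of norm $O(e^{-cn})$. Then
\[
 \big\|\big(\mathcal H(s)-snF(\tfrac12)\big)\tilde\psi\big\|\le Cne^{-cn}+Cs\sqrt n=o(1).
\]
This stage lasts time $L$, so the state changes by $o(1)$ up to a phase. The ground state also changes by $o(1)$, by Lemma~\ref{lem:limit}(a), because $m$ moves by $o(\sqrt n)$.

Now fix $M>1/(2\delta)$. On an interval in $[L/T,1]$ where $\gamma\ge c$, we have $\eta\le C(n^{-\delta}+1/(Ts))$. The error there is
\begin{equation}\label{eq:outer}
 O\big(L^{-1}+n^{-\delta}+n^{1/2-M\delta}\big)=O(L^{-1})+o(1).
\end{equation}
Since $L$ is arbitrary, this proves Theorem~\ref{thm:time} when $A=O(\sqrt n)$. From now on let $A/\sqrt n\to\infty$.

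\subsection{The avoided crossing}
Let $s_c$ minimize the gap, and put $t=s-s_c$. With $H$, $E_0$ and $G$ taken at $s_c$, the operator $H_t=H-E_0+tG$ equals $\mathcal H(s)$ up to a scalar. By Lemma~\ref{lem:limit}, $E_2-E_0\to2\omega_*$. By~\eqref{eq:rel} and a Neumann series, $(H_t-\zeta)^{-1}$ is bounded and analytic on the circle $|\zeta|=\omega_*$ for complex $|t|\le c/\sqrt n$.

Let $\Pi(t)$ be the rank two spectral projector defined by this circle. Let $K(t)$ be Kato's transport~\cite{Ka}, given by $K'=[\Pi',\Pi]K$ and $K(0)=1$. For real $t$ it is unitary and maps the range of $\Pi(0)$ onto that of $\Pi(t)$. Let $H_{\rm eff}(t)$ be the restriction of $K^{-1}H_tK$ to the range of $\Pi(0)$. It is bounded and analytic for $|t|\le c/\sqrt n$, after decreasing $c$, and $H_{\rm eff}'(0)=\Pi G\Pi$.

To compute this derivative, eliminate $X$ using the definition of $N$. This gives
\[
 G=\text{scalar}+\frac{F'(p)}{1-s}(\hat k-m)-\frac N{\sin\theta}+R+b .
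\]
By~\eqref{eq:tangent}, the compressions of $N$ and $R+b$ to the range of $\Pi(0)$ are $O(1)$. By Section~\ref{sec:upper}, $\psi$ and $\phi$ converge to $(\chi_+\pm\chi_-)/\sqrt2$, with bounded second moments. Also $\int x\chi_\pm^2\,dx=\pm\sqrt{8/\pi}$. Hence, in the basis $\psi,\phi$,
\begin{equation}\label{eq:eff}
 H_{\rm eff}(t)=\text{scalar}+\frac12\begin{pmatrix}-\gm&\nu t\\ \nu t&\gm\end{pmatrix}+o(\sqrt n)\,|t|+O(nt^2).
\end{equation}
Use~\eqref{eq:eff} when $\sqrt n|t|$ is below a small constant, and~\eqref{eq:close} otherwise. On the whole path we obtain
\begin{equation}\label{eq:profile}
 \gamma(s)\ge c\min\big(1,\ \gm+\sqrt n\,|t|\big).
\end{equation}

\subsection{The two schedules}
For the linear schedule put $z=t\sqrt{T\nu}$ and $\bar g=\gm\sqrt{T/\nu}$. The region $|t|\ge n^{-1/2}$ is covered by~\eqref{eq:outer} and the treatment of the initial stage. For $|t|\le n^{-1/2}$, inequality~\eqref{eq:profile} gives
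\[
 \eta\le\frac C{\bar g^2+z^2},\qquad\frac\Lambda\gamma\,ds\le\frac{C\,dz}{\sqrt{\bar g^2+z^2}} .
\]
If $\bar g\to\infty$, Lemma~\ref{lem:adiabatic} now gives $P(T)\to1$, as required. Otherwise we may assume that $\bar g$ converges. The lemma then shows that the ground state is followed outside the window $|z|\le L$, with error $O(1/L)+o(1)$. By unitarity, $P(T)$ equals the probability of staying in the ground state across the window, up to the same error.

Inside the window, compare the propagator $\mathcal U$ generated by $TH_t$ with the propagator $\mathcal U_K$ generated by $TH_t+i[\Pi',\Pi]$. The operator
\[
 Y=\frac1{2\pi i}\oint(H_t-\zeta)^{-1}\Pi'(H_t-\zeta)^{-1}d\zeta
\]
satisfies $[H_t,Y]=-[\Pi',\Pi]$. Therefore
\[
 (\mathcal U^\dagger\mathcal U_K)'=\frac iT\Big[(\mathcal U^\dagger Y\mathcal U_K)'-\mathcal U^\dagger\big(Y'+Y[\Pi',\Pi]\big)\mathcal U_K\Big].
\]
Cauchy's estimates give $\|\Pi'\|+\|Y\|=O(\sqrt n)$ and $\|Y'\|=O(n)$. The window has length $o(n^{-1/2})$, so $\|\mathcal U-\mathcal U_K\|=O(\sqrt n/T)=o(1)$.

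In the frame defined by $K$, the propagator $\mathcal U_K$ is generated on the two lowest levels by $TH_{\rm eff}$. By~\eqref{eq:eff}, its equation for $|z|\le L$ is, up to a phase,
\[
 i\partial_z\Psi=\Big[\frac12\begin{pmatrix}-\bar g&z\\ z&\bar g\end{pmatrix}+o(1)\Big]\Psi .
\]
The $o(1)$ term has a vanishing effect on the solution and on the ground states at $z=\pm L$. Without it, this is the exactly solved Landau--Zener equation~\cite{Ze}. Its probability of passing from the ground state at $-L$ to the ground state at $L$ tends to $1-e^{-\pi\bar g^2/2}$ as $L\to\infty$. Letting $n\to\infty$ and then $L\to\infty$ proves the first part.

For the second part we slow down near the crossing, following Roland and Cerf~\cite{RC}. Let region $0$ be $\sqrt n|t|\le\gm$, and let region $j\ge1$ be $2^{j-1}\gm\le\sqrt n|t|\le2^j\gm$. Stop at the first $j$ with $2^j\gm\ge1$. Traverse region $j$ at speed $1/T_j$, where
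\[
 T_j=2^{-3j/2}\sqrt n\big/(\eps'\gm^2).
\]
By~\eqref{eq:profile}, this region has $\eta=O(\eps'2^{-j/2})$ and $\int(\Lambda/\gamma)\,ds=O(1)$, and it takes time $O(2^{-j/2}/(\eps'\gm))$. The errors sum to $O(\eps')$ and the times sum to $O(1/(\eps'\gm))$. Traverse the rest of the path at speed $n^{-1/2-\delta}$, which adds an error $o(1)$ as before. Taking $\eps'$ to be a small constant finishes the proof.\hfill$\square$

\section{Outlook}
For a thin barrier, the single number $D$ determines both the minimum gap and the success probability of a slow linear anneal. For a wide barrier, the top of the spike becomes a competing well, and the minimum gap is no longer monotone in the width.

Several cases remain open. Theorem~\ref{thm:wide} gives only the leading term of the exponent, treats only rectangles, and omits the transition point $\xi=1$. Theorem~\ref{thm:time} says nothing about times $O(\sqrt n)$, where the diabatic cascade of~\cite{MAL} occurs. Its tuned schedule also requires $s_c$ to be known to within $O(\gm/\sqrt n)$. Finally, all the arguments use bit symmetry, and it would be interesting to know what replaces $D$ for a barrier that breaks it.

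\appendix
\section{The harmonic limit}\label{app:limit}
We prove Lemma~\ref{lem:limit}. Let $q_0\le q_1\le\dots$ be the eigenvalues of $q$.

Smooth compactly supported functions form a core for $q$, where for $\lambda=\infty$ we take those that vanish near $y$. Sample such a function $f$ at the points $x_k$. By~\eqref{eq:form} and~\eqref{eq:local}, the squared norm of the resulting vector tends to $\int f^2$, and its energy divided by $\omega$ tends to $q(f)$. Here we use that the rescaled barrier leaves every compact set in case (a), and shrinks to $y$ in case (b). The min-max principle gives $\limsup E_j/\omega\le q_j$.

Conversely, consider unit vectors of bounded energy, with interpolants $f_n$. By~\eqref{eq:confine}, their kinetic energy, barrier energy and second moment in $x$ are separately bounded. Since $a/\omega=\sigma^2$, the integral of $f_n'^2$ over any fixed compact set is bounded. So a subsequence converges to some $f$, locally uniformly and weakly in $H^1_{\rm loc}$. The bound on the second moment gives convergence in $L^2$ as well, and inner products pass to the limit.

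In case (b), the barrier energy divided by $\omega$ is
\[
 \frac{sA}{\omega\sigma}\big(f(y)^2+o(1)\big).
\]
This tends to $\lambda f(y)^2$ if $\lambda$ is finite, and it forces $f(y)=0$ if $\lambda=\infty$. For large $L$, the terms of~\eqref{eq:form} with $|x_k|>L$ are nonnegative. Drop them, use weak lower semicontinuity on $[-L,L]$, and let $L\to\infty$. We find that $q(f)$ is at most the lower limit of the energy divided by $\omega$.

Apply this to fixed linear combinations of the first $j+1$ eigenvectors. Their limits $f^{(0)},\dots,f^{(j)}$ are orthonormal, and $q\le\liminf E_j/\omega$ on the unit sphere of their span. The min-max principle now gives $E_j/\omega\to q_j$. Finally, $f^{(j)}$ is orthogonal to its predecessors and has $q(f^{(j)})\le q_j$. By induction it is an eigenfunction with eigenvalue $q_j$.\hfill$\square$

\section{Determinant calculations}\label{app:det}
Let $\Delta$ denote a tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. On $L$ sites its determinant is $L+1$.

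\subsection{Proof of Lemma~\ref{lem:tau}}
Let $l=k_0-\ell$ and $r=k_0+\ell$. On the $2\ell-1$ interior sites, compare $M_1=(H-E_0)_{(l,r)}$ with $M_0=a\Delta+sb$. In this range $a_k=a(1+O(\ell/n))$ and $|U_k-E_0|\le C$. So~\eqref{eq:form} gives
\[
 \pm(M_1-M_0)\le C\frac\ell nM_0+C .
\]
Since $b\ge0$, the $j$th smallest eigenvalue of $M_0$ is at least $4a\sin^2(\pi j/(4\ell))\ge aj^2/\ell^2$. By the min-max principle, the ratio of the $j$th eigenvalues of $M_1$ and $M_0$ is $1+O(\ell/n+\ell^2/(nj^2))$. Multiplying over $1\le j<2\ell$ gives
\[
 \det M_1=\big(1+O(\ell^2/n)\big)\det M_0 ,
\]
with a constant independent of the barrier. Likewise $a_{l+1}\cdots a_r=(1+O(\ell^2/n))a^{2\ell}$. Hence
\[
 \tau(l,r)=\big(1+O(\eps^2)\big)\frac a{\det(\Delta+\tilde v)},\qquad \tilde v_k=\frac{sb_k}a=\big(1+o(n^{-1/2})\big)v_k .
\]
Expanding in principal minors of $\Delta$,
\[
 \det(\Delta+\tilde v)=2\ell+\sum_{j\ge1}\ \sum_{k_1<\dots<k_j}\tilde v_{k_1}\cdots\tilde v_{k_j}\,(k_1-l)(k_2-k_1)\cdots(k_j-k_{j-1})(r-k_j).
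\]
All terms are nonnegative. In a nonzero term $j\le w=o(\sqrt n)$, so replacing $\tilde v$ by $v$ costs a factor $1+o(1)$. Both $k_1-l$ and $r-k_j$ equal $\ell+O(w)$. The determinant is therefore $2\ell+(1+o(1))\ell^2D$. The first term is negligible, because $\ell D\ge\ell s^*A/a_*\to\infty$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:action}}
The matrix $(H-E_0)_{(l,r)}$ is positive definite, so raising any $W_k$ increases its determinant. In the first part we may thus assume that $W_k\ge0$, as is already true in the second.

The solution $Q$ from Lemma~\ref{lem:two} and its current $I_k=a_k(Q_k-Q_{k-1})$ satisfy
\[
 Q_l=0,\qquad I_{l+1}=1,\qquad Q_k=Q_{k-1}+I_k/a_k,\qquad I_{k+1}=I_k+W_kQ_k .
\]
For $W\ge0$ it follows that $Q_k$ increases with $k$, and that $Q_r=1/\tau$ is nondecreasing in every $W_k$ and every $1/a_k$. So it suffices to treat the case in which $a_k$ is a constant $a_\pm$ and $W_k=a_\pm t_j$ on block $j$. Then $1/\tau=a_\pm^{-1}\det(\Delta+t)$, where $t$ is diagonal and equals $t_j$ on block $j$. Write $\kappa_j=\kappa(t_j)$.

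By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Here these are $\sinh((L_j+1)\kappa_j)/\sinh\kappa_j\le(L_j+1)e^{L_j\kappa_j}$, which proves the first part.

For the second part, $Q$ enters each block with nonnegative slope. It therefore grows across the block by at least the factor for zero initial slope, which is $\cosh((L_j+\frac12)\kappa_j)/\cosh(\kappa_j/2)\ge\frac12e^{L_j\kappa_j}$. Since $Q_{l+1}=1/a_+$, the claim follows.\hfill$\square$

\section{The adiabatic expansion}\label{app:adiabatic}
We prove Lemma~\ref{lem:adiabatic} with the usual higher order adiabatic expansion (see~\cite{Ne}), keeping track of the local scales.

Fix $s$ and let $\hat H=H-E_0+1$. On the annulus $\gamma/4\le|\zeta-E_0|\le\gamma/2$ we have $\|\hat H^{1/2}(H-\zeta)^{-1}\hat H^{1/2}\|\le4/\gamma$. Inequality~\eqref{eq:rel} says that $\|\hat H^{-1/2}G\hat H^{-1/2}\|\le\Lambda$. For complex $|t|\le\gamma/(8\Lambda)$, a Neumann series therefore gives $\|(H+tG-\zeta)^{-1}\|\le8/\gamma$ on the annulus.

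So $H+tG$ has a single eigenvalue $E(t)$ inside the inner circle. Its projector $\Pi_0$ and its reduced resolvent $\mathcal R$ are, up to constant factors, the integrals of $(H+tG-\zeta)^{-1}$ and $(H+tG-\zeta)^{-1}/(\zeta-E(t))$ over the outer circle. Neither is affected by a scalar shift of the Hamiltonian. Cauchy's estimates and the identity $\psi'=\Pi_0'\psi$ give
\begin{equation}\label{eq:deriv}
 \|\partial_s^j\psi\|\le C_j(\Lambda/\gamma)^j,\qquad\|\partial_s^j\mathcal R\|\le C_j\gamma^{-1}(\Lambda/\gamma)^j .
\end{equation}

Set $\psi^{(0)}=\psi$. Define scalars $e_{j+1}$ and vectors $\psi^{(j+1)}\perp\psi$ by
\[
 e_{j+1}=-\frac iT\<\psi|\partial_s\psi^{(j)}\>,\qquad
 (H-E_0)\psi^{(j+1)}=\frac iT\partial_s\psi^{(j)}+\sum_{k=1}^{j+1}e_k\psi^{(j+1-k)} .
\]
The right side is orthogonal to $\psi$, so the equation is solved by applying $\mathcal R$. Note that $\Lambda/(T\gamma)=\gamma\eta$. Induction with~\eqref{eq:deriv} gives $\psi^{(j)}=O(\eta^j)$ and $e_j=O(\gamma\eta^j)$, with each further derivative costing a factor $O(\Lambda/\gamma)$.

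We may assume that $\sup_J\eta$ is small, since otherwise the lemma is trivial. Let $\Xi$ be the normalization of $\sum_{j=0}^M\psi^{(j)}$. Then $\Xi=\psi+O(\eta)$. Summing the recursion gives
\[
 \Big(H-\frac iT\partial_s\Big)\Xi=\mathcal E\,\Xi+O(\gamma\eta^{M+1})
\]
for a scalar function $\mathcal E(s)$. Because $\|\Xi\|=1$, the inner product of the left side with $\Xi$ is real. So the imaginary part of $\mathcal E$ can be absorbed in the error term.

By Duhamel's formula, the exact solution that starts at $\Xi$ stays within $CT\int_J\gamma\eta^{M+1}ds$ of $e^{-iT\int\mathcal E}\,\Xi$. This bound equals $C\int_J\eta^M(\Lambda/\gamma)\,ds$. Replacing $\Xi$ by $\psi$ at the two endpoints adds $O(\sup_J\eta)$.\hfill$\square$

\end{document}
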